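\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short proof of uniqueness in inverse conductive scattering
with unknown embedded obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
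We study acoustic scattering by an inhomogeneous object which carries a
conductive transmission condition and may contain unknown obstacles. Wu and
Yang showed that the far-field pattern at one frequency determines the object,
together with boundary information on its coefficients. We give a short proof
of their theorem under slightly weaker hypotheses. One Green identity, applied
twice, turns the equality of two far-field patterns into an inequality for
arbitrary test functions supported near a boundary point. Every assertion then
follows by inserting a cut-off fundamental solution or one of its first or
second derivatives. The proof needs neither the singular behavior of scattered
fields nor the solvability of interior transmission problems.
\end{abstract}

\section{Introduction}\label{sec1}

We are interested in recovering a coated penetrable body from far-field
measurements when nothing is known about the obstacles buried in it. The
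question is typical of nondestructive testing and remote sensing, where the
surface of a target has to be found before its interior can be examined.

Let $D\subset\R^3$ be a bounded domain with $C^1$ boundary, connected exterior
and outward unit normal $\nu$. Let $D_b\subset\subset D$ be a finite, possibly
empty, union of disjoint obstacles. The medium is described by a positive
transmission coefficient $\lambda\in C^1(\ov D\setminus D_b)$, a refractive
index $n\in L^\infty(D\setminus\ov{D_b})$ with $\Rt n>0$ and $\I n\ge0$, and a
conductive coefficient $\gamma\in C(\pa D)$ with $\I\gamma\le0$. Fix a wave
number $k>0$. A plane wave $u^i=e^{ikx\cdot d}$, $d\in\Sp^2$, produces an
exterior field $u=u^i+u^s$ and an interior field $v$ such that
\begin{equation}\label{1.1}
\left\{
\begin{array}{ll}
\Delta u+k^2u=0 & \text{in }\R^3\setminus\ov D,\\
\dive(\lambda\na v)+k^2nv=0 & \text{in }D\setminus\ov{D_b},\\
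u=v,\quad \pa_\nu u=\lambda\pa_\nu v+\gamma v & \text{on }\pa D,\\
\mathscr B(v)=0 & \text{on }\pa D_b,\\
\pa u^s/\pa|x|-iku^s=o(|x|^{-1}) & \text{as }|x|\to\infty.
\end{array}
\right.
\end{equation}
Here $\mathscr B(v)=\pa_\nu v+\beta v$ on an open part $\Gamma_b$ of $\pa D_b$,
where $\I\beta\ge0$ and $\nu$ points out of $D_b$, and $\mathscr B(v)=v$ on the
rest of $\pa D_b$. This covers sound-soft, sound-hard and mixed obstacles. As in
\cite{WY24,YZZ18}, the direct problem is taken to be well posed; the precise
statement is recalled in Section \ref{sec2}. The far-field pattern $u_\infty$
is defined by
\[
u^s(x;d)=\frac{e^{ik|x|}}{4\pi|x|}\big\{u_\infty(\hat x;d)+O(|x|^{-1})\big\},
\qquad \hat x=x/|x|.
\]
The inverse problem asks what $u_\infty$ on $\Sp^2\times\Sp^2$ reveals about the
scatterer $(D,\lambda,\gamma,n,D_b)$.

For $\gamma=0$, the subject goes back to Isakov \cite{Is90}, who let the pole of
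a singular solution approach the unknown interface, and to Kirsch and Kress
\cite{KK93}, who simplified his argument. Embedded obstacles were treated by Liu
and Zhang \cite{LZ10} when $n$ is a known constant. Yang, Zhang and Zhang
\cite{YZZ18} removed this restriction by solving an interior transmission
problem in a small domain. For $\lambda=1$, $\gamma=0$ and $D_b=\emptyset$, Liu,
Hu, Xiang and Zhang \cite{LHXZ24} recovered $D$ and $n|_{\pa D}$ without
interior transmission problems. They used the Lippmann--Schwinger equation and
first derivatives of the fundamental solution, in the spirit of Potthast
\cite{Po01}.

The conductive condition was studied by Hettlich \cite{He94} and by Gerlach and
Kress \cite{GK96}; see also \cite{Is08} for general transmission conditions. The
result that concerns us is due to Wu and Yang \cite[Theorem 3.7]{WY24}. It
allows variable coefficients and unknown obstacles, and it covers both
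$\lambda\ne1$ and $\lambda=1$ near $\pa D$. Their proof first finds the
singularities of the fields excited by point sources and dipoles, by means of
layer potentials with $L^p$ densities. It then uses the well-posedness of two
interior transmission problems. The derivatives of $n$ are reached through
$H^2$ estimates and identities for the differentiated equations. In
\cite{WY25}, the same authors use singularities of solutions to determine a
Schr\"odinger potential to infinite order at the boundary, again in the presence
of an unknown obstacle.

We prove the whole of \cite[Theorem 3.7]{WY24} from a single inequality, Theorem
\ref{thm2.1} below. It compares the energies of test functions in the two media.
The test functions need not solve any equation, so they can be explicit and
supported near one boundary point. The obstacles affect only the constant in the
inequality. The one estimate for partial differential equations that we use is
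the $H^1$ bound for the direct problem.

Several ideas are borrowed. Theorem \ref{thm2.1} is a local version, with an
error term, of Alessandrini's identity \cite{Al88}. Testing such identities with
singular functions is the method of Isakov \cite{Is90} and Alessandrini
\cite{Al90}, and it also underlies Ikehata's probe method \cite{Ik98}. Localized
approximate solutions are familiar from boundary determination in the Calder\'on
problem \cite{KV84,Br01}. We also use a form of the mixed reciprocity relation
\cite{Po01,CK13} and, as in \cite{WY24}, the Liouville transformation
\cite{SU87}. Our contribution is the inequality, its derivation directly from
far-field data, and the observation that it yields every part of the theorem.

The inequality is established in Section \ref{sec2}. In Section \ref{sec3.1} we
insert the test functions and compare the coefficients near one boundary point.
The uniqueness theorem is stated and proved in Section \ref{sec3.2}.

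\section{Analysis near the interface}\label{sec2}

We begin with standard facts on the direct problem. Regard $(u,v)$ as one
function $u$, and extend $\lambda$ and $n$ by $1$ outside $D$. Let $B_R$ be a
large ball, and let $X$ consist of the functions in $H^1(B_R\setminus\ov{D_b})$
which vanish on the sound-soft part of $\pa D_b$. The bilinear form
\[
\mathcal A(w,\psi)=\int_{B_R\setminus\ov{D_b}}
(\lambda\na w\cdot\na\psi-k^2nw\psi)\,dx
+\int_{\pa D}\gamma w\psi\,ds-\int_{\Gamma_b}\lambda\beta w\psi\,ds
\]
is symmetric on $X$. Well-posedness means that each source $F\in X'$ with
compact support in $B_R$ generates a unique radiating field $w$ satisfying
\begin{equation}\label{2.1}
\mathcal A(w,\psi)-\int_{\pa B_R}\psi\,\pa_\nu w\,ds=F(\psi)
\quad\text{for all }\psi\in X,
\end{equation}
and that
\begin{equation}\label{2.2}
\|w\|_X\le C\|F\|_{X'}.
\end{equation}
This holds whenever $D\setminus\ov{D_b}$ is a connected Lipschitz domain and
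$\beta$ is bounded. Indeed, once $\pa_\nu w$ is expressed by the exterior
Dirichlet-to-Neumann map, the problem is a compact perturbation of a coercive
one. Its uniqueness follows from the signs of the imaginary parts, Rellich's
lemma and unique continuation; see \cite{CC06,CK13}.

The total field $u=u(\cdot\,;d)$ satisfies \eqref{2.1} with $F=0$. Test the
equation for $w$ with $u$, test the equation for $u$ with $w$, and subtract.
This gives
\begin{equation}\label{2.3}
F(u(\cdot\,;d))=\int_{\pa B_R}(w\,\pa_\nu u-u\,\pa_\nu w)\,ds
=\int_{\pa B_R}(w\,\pa_\nu u^i-u^i\,\pa_\nu w)\,ds=w_\infty(-d).
\end{equation}
The second equality holds because $w$ and $u^s$ are both radiating. The third is
the integral representation of the far-field pattern \cite[Chapter 2]{CK13}.

From now on, $(D_m,\lambda_m,\gamma_m,n_m,D_b^m)$, $m=1,2$, are two scatterers
in $B_R$, with total fields $u_m$, such that
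\begin{equation}\label{2.4}
u^1_\infty(\hat x;d)=u^2_\infty(\hat x;d)\quad\text{for all }\hat x,d\in\Sp^2.
\end{equation}
Let $G$ be the unbounded component of $\R^3\setminus(\ov{D_1}\cup\ov{D_2})$. By
Rellich's lemma and analyticity, two radiating solutions of the Helmholtz
equation in $G$ with the same far-field pattern coincide in $G$
\cite[Chapter 2]{CK13}. In particular, $u_1=u_2$ in $G$.

We call a point $x_0\in\pa D_1$ \emph{admissible} if it has an open neighborhood
$U$ such that $U\setminus\ov{D_1}\subset G$ and
\[
\text{either}\quad {\rm(I)}\ \ U\cap D_2=U\cap D_1,
\qquad\text{or}\quad {\rm(II)}\ \ U\cap\ov{D_2}=\emptyset .
\]
Put $\Om=U\cap D_1$ and $\Gamma=U\cap\pa D_1$. In case (II) the second medium is
homogeneous in $U$, so we set $\lambda_2=n_2=1$ on $\ov\Om$ and $\gamma_2=0$ on
$\Gamma$. The two cases are then treated together. Note that every point of
$\Gamma$ is again admissible.

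Choose Cartesian coordinates $x=(x',x_3)$ with $x_0=0$ and $\nu(x_0)=(0,0,1)$.
After shrinking $U$, we may assume that $\ov U$ lies in $B_R$ and avoids
$\ov{D_b^1}\cup\ov{D_b^2}$, and that
\begin{equation}\label{2.5}
U=\{|x'|<\delta,\ |x_3|<\delta\},\qquad \Om=\{x\in U:\ x_3<f(x')\},
\end{equation}
where $f\in C^1$, $f(0)=0$, $\na f(0)=0$ and $|\na f|\le1/2$. Define
\begin{gather*}
L_mw=-\dive(\lambda_m\na w)-k^2n_mw\ \text{ in }\Om,\qquad
N_mw=\lambda_m\pa_\nu w+\gamma_mw\ \text{ on }\Gamma,\\
A_m(w,\psi)=\int_\Om(\lambda_m\na w\cdot\na\psi-k^2n_mw\psi)\,dx
+\int_\Gamma\gamma_mw\psi\,ds .
\end{gather*}
Let $w,\psi\in H^1(\Om)$ with $L_mw\in L^2(\Om)$, and suppose that $w$ or $\psi$
vanishes near $\pa U$. Then Green's formula reads
\begin{equation}\label{2.6}
A_m(w,\psi)=\int_\Om\psi\,L_mw\,dx+\int_\Gamma\psi\,N_mw\,ds,
\end{equation}
where the last integral is understood as a duality pairing.

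\begin{theorem}\label{thm2.1}
Assume \eqref{2.4}, and let $x_0$ be admissible. Let
$\vp_1,\vp_2\in C^2(\ov\Om)$ vanish near $\pa U$ and agree on $\Gamma$. Set
\[
g_m=L_m\vp_m,\qquad h=N_1\vp_1-N_2\vp_2,\qquad
M=\|g_1\|_{L^{6/5}(\Om)}+\|g_2\|_{L^{6/5}(\Om)}.
\]
Then, with $C$ independent of $\vp_1$ and $\vp_2$,
\begin{equation}\label{2.7}
|A_1(\vp_1,\vp_1)-A_2(\vp_2,\vp_2)|\le CM\big(M+\|h\|_{L^{4/3}(\Gamma)}\big).
\end{equation}
\end{theorem}

\begin{proof}
Consider the sources
\[
F_1(\psi)=\int_\Om g_1\psi\,dx+\int_\Gamma h\psi\,ds,\qquad
F_2(\psi)=\int_\Om g_2\psi\,dx ,
\]
and let $w_m$ be the radiating field generated by $F_m$ in the $m$th medium.
Since $H^1(\Om)$ embeds in $L^6(\Om)$ and has traces in $L^4(\Gamma)$, estimate
\eqref{2.2} gives
\begin{equation}\label{2.8}
\|w_1\|_{H^1(\Om)}\le C\big(M+\|h\|_{L^{4/3}(\Gamma)}\big),\qquad
\|w_2\|_{H^1(\Om)}\le CM .
\end{equation}
By \eqref{2.6}, any $\psi_1,\psi_2\in H^1(\Om)$ which agree on $\Gamma$ satisfy
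\begin{equation}\label{2.9}
A_1(\vp_1,\psi_1)-A_2(\vp_2,\psi_2)=F_1(\psi_1)-F_2(\psi_2).
\end{equation}
Say that $v_1,v_2\in H^1(\Om)$ are \emph{matched} if $L_mv_m=0$ in $\Om$, while
$v_1=v_2$ and $N_1v_1=N_2v_2$ on $\Gamma$. For such a pair, \eqref{2.6} gives
$A_1(v_1,\vp_1)=A_2(v_2,\vp_2)$. By \eqref{2.9} and the symmetry of $A_m$,
\begin{equation}\label{2.10}
F_1(v_1)=F_2(v_2)\quad\text{for every matched pair }(v_1,v_2).
\end{equation}
We apply this identity twice.

First, the total fields $u_1(\cdot\,;d)$ and $u_2(\cdot\,;d)$ are matched,
because they agree in $U\setminus\ov{D_1}\subset G$ and satisfy the transmission
conditions on $\Gamma$. By \eqref{2.10} and \eqref{2.3}, the fields $w_1$ and
$w_2$ have the same far-field pattern. Both solve the Helmholtz equation in $G$,
so $w_1=w_2$ in $G$.

Second, taking $\psi$ supported in $U$ in \eqref{2.1}, we find that
$L_mw_m=g_m$ in $\Om$ and
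\[
N_1w_1=\pa_\nu^+w_1+h,\qquad N_2w_2=\pa_\nu^+w_2\quad\text{on }\Gamma,
\]
where $\pa_\nu^+$ is the normal derivative taken from $G$. Since $w_1=w_2$ in
$G$, it follows that $w_1=w_2$ and $N_1w_1-N_2w_2=h$ on $\Gamma$. Hence
$\vp_1-w_1$ and $\vp_2-w_2$ are matched. Now \eqref{2.9} and \eqref{2.10} yield
\begin{align*}
A_1(\vp_1,\vp_1)-A_2(\vp_2,\vp_2)
&=F_1(\vp_1)-F_2(\vp_2)=F_1(w_1)-F_2(w_2)\\
&=\int_\Om(g_1w_1-g_2w_2)\,dx+\int_\Gamma hw_2\,ds .
\end{align*}
In the last integral we have replaced $w_1$ by $w_2$, which has the same trace
and the better bound in \eqref{2.8}. H\"older's inequality, the two embeddings
above and \eqref{2.8} now give \eqref{2.7}.
\end{proof}

When $\lambda_1,\lambda_2\in C^2(\ov\Om)$, we write
\begin{equation}\label{2.11}
a_m=\frac{\Delta\sqrt{\lambda_m}}{\sqrt{\lambda_m}}-\frac{k^2n_m}{\lambda_m},
\qquad q=a_1-a_2,\qquad
\sigma=\gamma_1-\gamma_2-\tfrac12\pa_\nu(\lambda_1-\lambda_2).
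\end{equation}

\begin{corollary}\label{cor2.2}
Suppose in addition that $\lambda_1,\lambda_2\in C^2(\ov\Om)$ and that
$\lambda_1=\lambda_2$ on $\Gamma$. Let $\vp\in C^2(\ov\Om)$ vanish near $\pa U$,
and set $M'=\sum_{m=1}^2\|(-\Delta+a_m)\vp\|_{L^{6/5}(\Om)}$. Then
\begin{equation}\label{2.12}
\left|\int_\Om q\vp^2\,dx+\int_\Gamma\frac{\sigma}{\lambda_1}\vp^2\,ds\right|
\le CM'\big(M'+\|\sigma\vp\|_{L^{4/3}(\Gamma)}\big).
\end{equation}
\end{corollary}

\begin{proof}
Take $\vp_m=\lambda_m^{-1/2}\vp$ in Theorem \ref{thm2.1}. These functions agree
on $\Gamma$, and
\[
L_m\vp_m=\lambda_m^{1/2}(-\Delta+a_m)\vp,\qquad
N_m\vp_m=\lambda_m^{1/2}\pa_\nu\vp
+\lambda_m^{-1/2}\big(\gamma_m-\tfrac12\pa_\nu\lambda_m\big)\vp .
\]
Thus $M\le CM'$, $h=\lambda_1^{-1/2}\sigma\vp$ and $g_1\vp_1-g_2\vp_2=q\vp^2$.
By \eqref{2.9}, the left-hand sides of \eqref{2.7} and \eqref{2.12} are equal.
\end{proof}

\section{The inverse problem}\label{sec3}

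We first show that the two media cannot differ at an admissible point. Case (II)
of this statement will determine the shape of the object, and case (I) its
coefficients.

\subsection{The local problem}\label{sec3.1}

\begin{theorem}\label{thm3.1}
Assume \eqref{2.4}, and let $x_0$ be admissible, with $\Om$ and $\Gamma$ as
above. Then
\begin{enumerate}
\item[\rm(a)] $\lambda_1=\lambda_2$ on $\Gamma$.
\end{enumerate}
If $\lambda_1,\lambda_2\in C^2(\ov\Om)$, then the following also hold.
\begin{enumerate}
\item[\rm(b)] $\sigma=0$ on $\Gamma$.
\item[\rm(c)] There is no $\theta\in\C$ such that $\Rt(\theta q)\ge1$ almost
everywhere in the part of $\Om$ near some point of $\Gamma$.
\item[\rm(d)] If $a_1,a_2\in C^l(\ov\Om)$ for some $l\in\{0,1,2,3\}$, then
$D^\alpha q=0$ on $\Gamma$ for $|\alpha|\le l$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every point of $\Gamma$ is admissible, so it suffices to prove each assertion at
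$x_0=0$. Once proved, it may be used on all of $\Gamma$.

Fix $\chi\in C_0^\infty(U)$ equal to $1$ near $0$. For small $\vep>0$ put
\[
r=|x-(0,0,\vep)|,\qquad t=f(x')-x_3 .
\]
All $O$-symbols below are uniform in $\vep$. By \eqref{2.5}, we have
$x_3\le|x|/2$ on $\ov\Om$. Hence $r^2\ge|x|^2-\vep|x|+\vep^2$, and
\begin{equation}\label{3.1}
\tfrac12(|x|+\vep)\le r\le|x|+\vep\quad\text{on }\ov\Om .
\end{equation}
Integration in polar coordinates gives the upper bounds
\begin{equation}\label{3.2}
\|r^{-2}\|_{L^{6/5}(\Om)}+\|r^{-1}\|_{L^{4/3}(\Gamma)}=O(1),\qquad
\|r^{-2}\|_{L^{4/3}(\Gamma)}=O(\vep^{-1/2}).
\end{equation}
Let $\Om_\rho$ and $\Gamma_\rho$ be the parts of $\Om$ and $\Gamma$ where
$|x|<\rho$. The radius $\rho$ is always fixed before $\vep\to0$, and is so small
that $\chi=1$ for $|x|\le\rho$. The set $\Om_\rho$ contains the cone
$\{|x|<\rho,\ x_3<-|x'|\}$, on which $t\ge|x|/3$. Polar coordinates therefore
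also give, as $\vep\to0$,
\begin{equation}\label{3.3}
\int_{\Om_\rho}\frac{dx}{r^4}\ge\frac c\vep,\qquad
\int_{\Gamma_\rho}\frac{ds}{r^2}\asymp|\ln\vep|,\qquad
\int_{\Om_\rho}\frac{t^l}{r^6}\,dx\to\infty\quad(l\le3),
\end{equation}
with $c>0$. Our test functions and their derivatives are uniformly bounded in
$\vep$ for $|x|\ge\rho$, so that region contributes $O(1)$ to every integral.

(a) Take $\vp_1=\vp_2=\chi/r$ in Theorem \ref{thm2.1}. Since $1/r$ is harmonic
and $\lambda_m\in C^1$, both $g_m$ and $h$ are $O(r^{-2})$. By \eqref{3.2}, the
right-hand side of \eqref{2.7} is $O(\vep^{-1/2})$. The terms of $A_m$ containing
$n_m$ and $\gamma_m$ are $O(|\ln\vep|)$. Hence
\[
\int_{\Om_\rho}(\lambda_1-\lambda_2)\,r^{-4}\,dx=O(\vep^{-1/2}).
\]
If $\lambda_1(0)\ne\lambda_2(0)$, this contradicts \eqref{3.3} for small $\rho$.

(b) By (a), Corollary \ref{cor2.2} applies. Take $\vp=\chi/r$. Then
$(-\Delta+a_m)\vp=O(r^{-1})$, so the right-hand side of \eqref{2.12} is bounded
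by \eqref{3.2}. The integral of $q\vp^2$ over $\Om$ is bounded too. Hence
\[
\int_{\Gamma_\rho}\frac{\sigma}{\lambda_1}\,r^{-2}\,ds=O(1).
\]
If $\sigma(0)\ne0$, then $\Rt(\sigma/\sigma(0))\ge1/2$ on $\Gamma_\rho$ for small
$\rho$, which contradicts \eqref{3.3}.

(c) Now $\sigma=0$ on $\Gamma$, so \eqref{2.12} and \eqref{3.2} show that
\begin{equation}\label{3.4}
\int_{\Om_\rho}q\vp^2\,dx=O(1)\quad\text{whenever }
(-\Delta+a_m)\vp=O(r^{-2})\text{ for }m=1,2,
\end{equation}
for test functions $\vp$ as above. This applies to $\vp=\chi\,\pa_j(1/r)$.
Summing over $j=1,2,3$, we obtain
\[
\int_{\Om_\rho}q\,r^{-4}\,dx=O(1).
\]
By \eqref{3.3}, the inequality $\Rt(\theta q)\ge1$ cannot hold almost everywhere
in $\Om_\rho$.

(d) We use induction on $l$. For $l=0$, if $q(0)\ne0$, then $\theta=2/q(0)$
contradicts (c). Let $1\le l\le3$, and suppose that the derivatives of $q$ of
order less than $l$ vanish on $\Gamma$. Differentiating them along $\Gamma$, we
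see that all derivatives of order $l$ vanish at $0$, except possibly
$\pa_3^lq(0)$. Put $b=(-1)^l\pa_3^lq(0)$. Taylor's formula on the vertical
segment from $(x',f(x'))$ to $x$ gives
\begin{equation}\label{3.5}
q(x)=\frac{t^l}{l!}\,(b+o(1))\quad\text{as }x\to0\text{ in }\Om .
\end{equation}
Choose $\kappa\in\C$ with $\kappa^2=a_1(0)=a_2(0)$. The function
$E=e^{-\kappa r}/r$ satisfies $\Delta E=\kappa^2E$ in $\Om$. Take
$\vp=\chi\,\pa_i\pa_jE$. Where $\chi=1$, we have by \eqref{3.1}
\[
(-\Delta+a_m)\vp=(a_m(x)-a_m(0))\,\pa_i\pa_jE=O(|x|\,r^{-3})=O(r^{-2}),
\]
so \eqref{3.4} applies. Since $E$ is a function of $r$ alone,
\[
\sum_{i,j=1}^3(\pa_i\pa_jE)^2=E''(r)^2+2\Big(\frac{E'(r)}r\Big)^2
=r^{-6}\,(6+O(r)).
\]
Summing \eqref{3.4} over $i$ and $j$, we obtain
\[
\int_{\Om_\rho}q\,r^{-6}\,(6+O(r))\,dx=O(1).
\]
Suppose that $b\ne0$, and divide by $b$. By \eqref{3.5}, the real part of the
integrand is then at least $\frac12t^lr^{-6}$ when $\rho$ and $\vep$ are small.
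This contradicts \eqref{3.3}. Hence $b=0$, and the induction is complete.
\end{proof}

\subsection{Uniqueness of the inverse problem}\label{sec3.2}

The interface is made visible by the following contrast condition on a real
function $p$, which is \cite[Assumption 3.6]{WY24}. As in the proof given there,
the contrast has one sign near $\pa D$.

\begin{assumption}\label{asm3.2}
For some neighborhood $O$ of $\pa D$ and some $\vep_0>0$, either $p>1+\vep_0$
almost everywhere in $O\cap D$, or $\vep_0<p<1-\vep_0$ almost everywhere in
$O\cap D$.
\end{assumption}

\begin{theorem}\label{thm3.3}
Let $(D_m,\lambda_m,\gamma_m,n_m,D_b^m)$, $m=1,2$, be two scatterers with
$u^1_\infty(\hat x;d)=u^2_\infty(\hat x;d)$ for all $\hat x,d\in\Sp^2$. Let
$l\in\{0,1,2,3\}$. Each hypothesis below is imposed for both $m=1$ and $m=2$.

{\rm(i)} Let $\lambda_m$ satisfy Assumption {\rm\ref{asm3.2}} in $D_m$. Then
$D_1=D_2=:D$ and $\lambda_1=\lambda_2$ on $\pa D$. If also
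$\lambda_m\in C^2(\ov D\setminus D_b^m)$, then
\[
\pa_\nu\lambda_1-\pa_\nu\lambda_2+2(\gamma_2-\gamma_1)=0\quad\text{on }\pa D.
\]
If moreover the functions $a_m$ in \eqref{2.11} belong to
$C^l(\ov D\setminus D_b^m)$, then $D^\alpha a_1=D^\alpha a_2$ on $\pa D$ for
$|\alpha|\le l$.

{\rm(ii)} Let $\lambda_m=1$ near $\pa D_m$, and let $\Rt n_m$ satisfy Assumption
{\rm\ref{asm3.2}} in $D_m$. Then $D_1=D_2=:D$ and $\gamma_1=\gamma_2$ on $\pa D$.
If also $n_m\in C^l(\ov D\setminus D_b^m)$, then $D^\alpha n_1=D^\alpha n_2$ on
$\pa D$ for $|\alpha|\le l$.
\end{theorem}

\begin{proof}
Suppose that $D_1\ne D_2$. The connected open sets $G_m=\R^3\setminus\ov{D_m}$
are then different, and both contain $G$. After relabeling, $G\ne G_2$. Since
$G_2$ is connected, it contains a point $x_0\in\pa G$. As $G$ is a component of
$G_1\cap G_2$, this point does not lie in $G_1$, so $x_0\in\pa D_1$. Take a
cylinder $U\subset G_2$ around $x_0$ as in \eqref{2.5}. The set
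$U\setminus\ov{D_1}$ is connected, lies in $G_1\cap G_2$ and meets $G$, so it is
contained in $G$. Thus $x_0$ is admissible and case (II) occurs.

In (i), Theorem \ref{thm3.1}(a) gives $\lambda_1(x_0)=1$, contrary to Assumption
\ref{asm3.2}. In (ii), take $U$ so small that $\lambda_1=1$ in $\Om$. Then
$q=k^2(1-n_1)$, and by Assumption \ref{asm3.2} one of the numbers
$\theta=\pm1/(k^2\vep_0)$ contradicts Theorem \ref{thm3.1}(c). Hence
$D_1=D_2=D$ in both parts.

Now $G=\R^3\setminus\ov D$, so every point of $\pa D$ is admissible and case (I)
occurs. The remaining assertions are Theorem \ref{thm3.1}(a), (b) and (d). For
(ii), note that $\sigma=\gamma_1-\gamma_2$ on $\pa D$ and $a_m=-k^2n_m$ near
$\pa D$.
\end{proof}

\begin{remark}\label{rem3.4}
Taking $l=1$ in (i) and $l=2$ in (ii), we recover \cite[Theorem 3.7]{WY24}. That
theorem assumes $\pa D_m\in C^{2,\alpha_0}$ and, in (ii), that $n_m$ and
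$\gamma_m$ are real and that $\gamma_m$ is H\"older continuous with exponent
greater than $1/2$. None of these conditions was needed above.

The connectedness of $\R^3\setminus\ov D$ is tacit in \cite{WY24}, where it enters
the choice of $x_0$, and it cannot be omitted. To see this, let $\lambda=1$,
$\gamma=0$ and $D_b=\emptyset$. A spherical shell with $n=2$ scatters exactly like
the solid ball obtained by filling its cavity with $n=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al88} G. Alessandrini, Stable determination of conductivity by boundary
measurements, {\em Appl. Anal. \bf27} (1988), 153--172.

\bibitem{Al90} G. Alessandrini, Singular solutions of elliptic equations and the
determination of conductivity by boundary measurements, {\em J. Differential
Equations \bf84} (1990), 252--272.

\bibitem{Br01} R. M. Brown, Recovering the conductivity at the boundary from the
Dirichlet to Neumann map: a pointwise result, {\em J. Inverse Ill-Posed Probl.
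\bf9} (2001), 567--574.

\bibitem{CC06} F. Cakoni and D. Colton, {\em Qualitative Methods in Inverse
Scattering Theory}, Springer, Berlin, 2006.

\bibitem{CK13} D. Colton and R. Kress, {\em Inverse Acoustic and Electromagnetic
Scattering Theory} (3rd Ed.), Springer, New York, 2013.

\bibitem{GK96} T. Gerlach and R. Kress, Uniqueness in inverse obstacle scattering
with conductive boundary condition, {\em Inverse Probl. \bf12} (1996), 619--625.

\bibitem{He94} F. Hettlich, On the uniqueness of the inverse conductive
scattering problem for the Helmholtz equation, {\em Inverse Probl. \bf10} (1994),
129--144.

\bibitem{Ik98} M. Ikehata, Reconstruction of the shape of the inclusion by
boundary measurements, {\em Comm. Partial Differential Equations \bf23} (1998),
1459--1474.

\bibitem{Is90} V. Isakov, On uniqueness in the inverse transmission scattering
problem, {\em Comm. Partial Differential Equations \bf15} (1990), 1565--1587.

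\bibitem{Is08} V. Isakov, On uniqueness in the general inverse transmission
problem, {\em Comm. Math. Phys. \bf280} (2008), 843--858.

\bibitem{KK93} A. Kirsch and R. Kress, Uniqueness in inverse obstacle scattering,
{\em Inverse Probl. \bf9} (1993), 285--299.

\bibitem{KV84} R. Kohn and M. Vogelius, Determining conductivity by boundary
measurements, {\em Comm. Pure Appl. Math. \bf37} (1984), 289--298.

\bibitem{LHXZ24} C. Liu, G. Hu, J. Xiang and J. Zhang, Uniqueness to inverse
acoustic and elastic medium scattering problems with hyper-singular source
method, arXiv:2404.06821.

\bibitem{LZ10} X. Liu and B. Zhang, Direct and inverse obstacle scattering
problems in a piecewise homogeneous medium, {\em SIAM J. Appl. Math. \bf70}
(2010), 3105--3120.

\bibitem{Po01} R. Potthast, {\em Point Sources and Multipoles in Inverse
Scattering Theory}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{SU87} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an
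inverse boundary value problem, {\em Ann. of Math. \bf125} (1987), 153--169.

\bibitem{WY24} C. Wu and J. Yang, On uniqueness of inverse conductive scattering
problem with unknown embedded obstacles, arXiv:2412.12452.

\bibitem{WY25} C. Wu and J. Yang, Boundary determination for the Schr\"odinger
equation with unknown embedded obstacles by local data, arXiv:2503.01246.

\bibitem{YZZ18} J. Yang, B. Zhang and H. Zhang, Uniqueness in inverse acoustic
and electromagnetic scattering by penetrable obstacles with embedded objects,
{\em J. Differential Equations \bf265} (2018), 6352--6383.

\end{thebibliography}
\end{document}
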